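\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\p}{\mathfrak p}
\newcommand{\HTP}{\operatorname{HTP}}
\newcommand{\Nm}{\operatorname{N}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}
\title[38 unknowns over the rationals: a short proof]
{38 unknowns for Hilbert's tenth problem over the rationals: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sun proved that rational solvability of polynomial equations in 38 unknowns is undecidable. We give a short proof of his theorem. It needs only linear patterns of primes, and it uses neither the $2$-converse theorem nor the $abc$ theorem.
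\end{abstract}
\maketitle

\section{Introduction}

Davis, Putnam and Robinson \cite{DPR} and Matiyasevich \cite{Mat} showed that every recursively enumerable subset of $\N$ is Diophantine, which settled Hilbert's tenth problem over $\Z$. Write $\HTP_n(\Q)$ for the problem of recognizing the polynomials in $\Z[x_1,\ldots,x_n]$ that have a rational zero.

In 2026, OpenAI \cite{OAI} proved undecidability over $\Q$ with $n$ unbounded, by a strategy that goes back to Pheidas \cite{Ph}; see \cite{KPV}. Bhargava and Burungale \cite{BB} then defined $\Z$ existentially in $\Q$. Sun \cite{Sun38} obtained the following explicit bound.

\begin{theorem}\label{thm:main}
$\HTP_{38}(\Q)$ is undecidable.
\end{theorem}

A later version of \cite{Sun38} announces 27 unknowns. Prunescu and Negulescu \cite{PN} report Sun's further bound 17. They also define $\Z$ with ten witnesses, using the recent $abc$ and Vojta inequalities together with Sun's theorems on primes and square tests. We have not seen the proofs of the bounds 27 and 17, and we do not improve them. Our purpose is a short proof of Theorem~\ref{thm:main}.

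Most of \cite{Sun38} serves to merge three conditions into one square-denominator test through a genus-one covering. To find a point on that covering, Sun uses quadratic patterns of primes with Artin conditions, a geometric sieve on quadrics, a 27-vertex Selmer certificate and the $2$-converse theorem. We avoid the covering and all these tools. In Section~\ref{sec:source} we construct two source equations with only \emph{five} integer indices each, instead of seven and five. This frees four rational unknowns, so each of the three conditions can have its own test. The count becomes
\begin{equation}\label{eq:count}
 2(8+5+1)+3+3\cdot2+1=38.
\end{equation}
The terms stand for fourteen elliptic points, three rational parameters, three tests, and one variable for all finite choices.

Apart from classical facts, we quote four results: the square-denominator lemma and the height estimate of \cite{BB}, a height theorem of Von Buhren \cite{VB}, and the Green--Tao--Ziegler theorem. Each is stated where it is used. The first and third are also quoted in \cite{Sun38}, as is a strengthening of the fourth. Sun derives a five-point variant of the second by the method of \cite{BB}; we need only the original.

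We keep many ideas from earlier work. The curve and its comparison with the conjugate curve are from \cite{OAI}. Additive shifts and linear patterns of primes are used as in \cite{BB}. From \cite{Sun38} we take the shared local points, the rational witness controlled by a logarithmically small index, the detection of its sign by reciprocity, and the trace height (credited there to Glazer). Section~\ref{sec:source} is built from devices of Matiyasevich, Robinson and Jones \cite{MR,JM}, and from Sun's extraction of a binomial coefficient from one Lucas term \cite{SunZ}.

\section{Two source equations with five indices each}\label{sec:source}

Fix a nonrecursive recursively enumerable set $\mathcal A\subseteq\N$. The input is $a\in\N$. Auxiliary letters in this section are local to it. We begin with a form of the relation-combining method of \cite{MR}.

\begin{lemma}\label{lem:combine}
Let $P_1,\ldots,P_k\in\Z[\mathbf x][T]$ be monic, and let $\Phi_0,\ldots,\Phi_s\in\Z[\mathbf x,\theta_1,\ldots,\theta_k]$. For $W\in\Z[\mathbf x]$ form
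\[
 \prod_{\theta}\Big(w-\sum_{i=0}^s\Phi_i(\mathbf x,\theta)W^i\Big)\in\Z[\mathbf x,w],
\]
where $\theta_j$ runs over the roots of $P_j$. One can choose $W$ with the following property. If $\mathbf x$ is integral and $w=\sum_i\Phi_i(\mathbf x,\theta)W^i$ is rational, then all $\Phi_i(\mathbf x,\theta)$ are integers. If also $\Phi_s(\mathbf x,\theta)\ne0$, then $w$ is nonzero and has the same sign.
\end{lemma}
\begin{proof}
Take for $W$ a power of $2+\sum x_i^2$ so large that always $|\Phi_i|\le W/4$. Consider a sum $\sum\delta_iW^i$ with $|\delta_i|\le W/2$. If its last nonzero coefficient has modulus at least $1$, that term exceeds all the others together. For a Galois automorphism $\varphi$, put $\delta_i=\varphi\Phi_i-\Phi_i$. Then this sum and all its conjugates vanish. A nonzero algebraic integer has a conjugate of modulus at least $1$, so every $\delta_i$ is zero. The same domination gives the sign.
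\end{proof}

\begin{lemma}\label{lem:code}
There are integers $K\ge2$, $k_0\ge1$ and a polynomial $X_0\in\Z[a,b,g]$, monic in $b$ and divisible by $b$, with the following properties for integers $b\ge2$, $0\le a\le b$ and $|g|\le b^{k_0}$.

{\rm(i)} We have $X_0\ge b^K$. If $b$ is a power of two and $b^{K-1}\mid\binom{2X_0}{X_0}$, then $a\in\mathcal A$.

{\rm(ii)} If $a\in\mathcal A$ and $b$ is a large power of two, then this divisibility holds for some $g$ with $0\le g\le b^{k_0-1}$.
\end{lemma}
\begin{proof}
Write $\mathcal A=\{a:\exists\mathbf z\in\N^\nu\ P(a,\mathbf z)=0\}$, where $P=\sum p_{\mathbf i}(a)\mathbf z^{\mathbf i}$ has total degree $\delta$. Put $n_j=(\delta+1)^{j-1}$, $L=(\delta+1)^\nu$ and
\[
 Z(\beta,g)=(1+g)^\delta\sum_{\mathbf i}p_{\mathbf i}(a)\,\mathbf i!\,(\delta-|\mathbf i|)!\,\beta^{L-\mathbf n\cdot\mathbf i}.
\]
For $g=\sum z_j\beta^{n_j}$, the coefficient of $\beta^L$ in $Z$ is $\delta!P(a,\mathbf z)$. Fix $k$ so large that the absolute values of all the coefficients sum to less than $b^{k-1}$ whenever $0\le a,z_j\le b$. Set $\beta=b^k$, $k_0=k(L+1)$ and
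\begin{align*}
 S_1&=g+\beta^{L'},& T_1&=\beta^{L+1}-1-(b-1)\textstyle\sum_j\beta^{n_j},\\
 S_2&=Z+\beta^L/b+\beta^{L'},& T_2&=(\beta-1)\beta^L.
\end{align*}
Here $L'>L$ is fixed so that $S_1,S_2\ge0$ in the stated range.

Let $b$ be a power of two. The binary addition $S_1+T_1$ has no carry exactly when $g\equiv\sum z_j\beta^{n_j}\pmod{\beta^{L+1}}$ with $0\le z_j<b$. In that case the digit of $\beta^L$ in $S_2$ is the residue of $\delta!P(a,\mathbf z)$ modulo $\beta$. So $S_2+T_2$ then has no carry exactly when $P(a,\mathbf z)=0$.

Take $N=b^{k'}$, where $k'$ exceeds the degrees in $b$ of the $S_i,T_i$ and is so large that $S_i+T_i<N$ in the range. Put $K=5k'+1$ and
\[
 \frac{X_0}b=(N-1)N^6+\sum_{i=1}^2N^{3i-3}\big(S_i+T_i+(N-1-S_i)N+(N-1-T_i)N^2\big).
\]
When $b$ is a power of two, the binary digit sum of $X_0$ is $5\log_2N$ minus the total number of carries. This digit sum equals $v_2\binom{2X_0}{X_0}$, and both assertions follow.
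\end{proof}

For $A\ge2$ and $n\in\Z$, put $\Delta=A^2-1$, $\alpha=A+\sqrt\Delta$ and $\alpha^n=\chi_n(A)+\psi_n(A)\sqrt\Delta$. We recall the standard facts from \cite{JM,MR}. The integers $y$ for which $\Delta y^2+1$ is a square are the $\psi_n$. Each $\psi_n$ is an integer polynomial in $A$ with $\psi_n(1)=n$. For $\mu\ge1$,
\begin{equation}\label{eq:pell}
 \psi_n^2\mid\psi_\mu\ \Rightarrow\ \psi_n\mid\mu,\qquad
 \psi_j\equiv\psi_n\ (\mathrm{mod}\ \chi_\mu)\ \Rightarrow\ j\equiv\pm n\ (\mathrm{mod}\ 2\mu).
\end{equation}
From now on $A=X^{2K}+1$. Tying the base to the exponent in this way keeps the first equation down to five indices.

\begin{lemma}\label{lem:f1}
There is $f_1\in\Z[X,C,x,y,m]$ with the following properties.

{\rm(i)} Every integer zero with $XCx\ne0$ satisfies $|x|\ll\log(|X|+|C|+|x|+|y|)$. If also $|C|>1$, then $C=\pm\psi_{X^2}(A)$.

{\rm(ii)} Let $X>0$, $C=\psi_{X^2}(A)$ and $k\ge1$. There is an integer zero with $x=x_1^2$ and $m\equiv x_1\pmod x$, where $x_1$ is a positive multiple of $k$.
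\end{lemma}
\begin{proof}
Put $n=X^2$, $e=X^2C^4x$, $I=1+\Delta e$ and
\[
 G=1+(A-1)(I-1)^2,\qquad H=C+(n+4e-C)I(2-I)+e^2Iy.
\]
Then
\begin{equation}\label{eq:GH}
 (G,H)\equiv(A,C)\pmod I,\qquad (G,H)\equiv(1,n+4e)\pmod{e^2}.
\end{equation}
Let $\theta_1,\ldots,\theta_4$ be square roots of $x$, $\Delta C^2+1$, $I$ and $(G^2-1)H^2+1$. Let $f_1$ be the polynomial of Lemma~\ref{lem:combine} for $(\Phi_i)=(\theta_1,x\theta_2,x\theta_3,x\theta_4)$, with $m$ in place of $w$.

(i) The four radicands are squares. Thus $e\ge n$, $G\ge2$, and $H=\psi_j(G)$ with $j\equiv n+4e\pmod{e^2}$. If $e\ge10$, then $|j|\ge4e\ge x$. Since $|H|\ge2^{|j|-1}$, the bound on $x$ follows.

Next write $C=\psi_{n'}(A)$ and $\sqrt e=\psi_\mu(A)$, so that $I=\chi_\mu^2$. By \eqref{eq:pell} and \eqref{eq:GH}, we have $C\mid\mu$ and $j\equiv\pm n'\pmod{2\mu}$. Hence $n\equiv\pm n'\pmod C$. If $|C|>1$, then $|n'|\ge2$ and $|C|\ge A|n'|>n+|n'|$. Therefore $n'=\pm n$.

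(ii) Take $\mu=t!$ with $t$ even and so large that $kXC^2\mid\mu$. If $p^i\,\|\,\mu$, then $p^i(p^2-1)$ divides $\mu$ and kills the unit group of $\Z[\alpha]/p^i$. Hence $\alpha^\mu\equiv1\pmod\mu$, and so $\mu\mid\psi_\mu$. Put $x_1=\psi_\mu/(XC^2)$, which gives $e=\psi_\mu^2$ and $I=\chi_\mu^2$.

From $\alpha^{2\mu}\equiv-1\pmod{\chi_\mu}$ we get $\alpha^{4\mu\chi_\mu}\equiv1\pmod I$. So for $j=n+4eI$, the number $\psi_j(G)$ satisfies both congruences for $H$ in \eqref{eq:GH}. As $\gcd(e,I)=1$, it equals $H$ for some integer $y$. Finally let $m$ be a root of $f_1$ belonging to $\theta_1=x_1$.
\end{proof}

\begin{lemma}\label{lem:f2}
There is $f_2\in\Z[a,X,C,g,r,l,w]$, monic in $w$, with the following properties for integers $X,C,g,r,l$.

{\rm(i)} Every rational root $w$ is a nonzero integer. If $w>0$ and $(X,C)$ extends to an integer zero of $f_1$ with $XCx\ne0$, then $a\in\mathcal A$.

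{\rm(ii)} If $a\in\mathcal A$, then $f_2$ has an integer zero with $X,w>0$ and $C=\psi_{X^2}(A)$.
\end{lemma}
\begin{proof}
Put $D=X+(A-1)r$, $T=2+4\Delta D^2$ and $S=2+4\Delta C^2$. For the four pairs $(t,u)$ with $t^2-Tt+1=0$ and $u^2=1-4t$, set
\begin{gather*}
 \vartheta=\frac{1-t}{1+t}\Big(\frac1{1-2t}+\frac bu\Big),\\
 Q=(b^Kl-S\vartheta)^2+\frac{D^2}{C^2}+\frac{a^2+1}{b^2}+\frac{g^2}{b^{2k_0}}-\frac14.
\end{gather*}
The product of the four values of $Q$ is a rational function. Write it in lowest terms as $Q_1/Q_2$ with integer polynomials, and put $O=-Q_1Q_2(bXCD)^2$. Substitute $b=\theta_1^2$, where
\[
 X_0(a,\theta_1^2,g)=X,\qquad\text{and let}\qquad \theta_2^2=\Delta D^2+1.
\]
Let $f_2$ be the polynomial of Lemma~\ref{lem:combine} for $(\Phi_i)=(\theta_1,\theta_2,2O-1)$. Its rational roots are nonzero integers. It has a positive one exactly when $\theta_1,\theta_2$ can be taken integral with $O>0$.

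We first make an estimate, assuming that
\begin{equation}\label{eq:exact}
 b\ge2,\quad b\mid X,\quad X\ge b^K,\quad C=\pm\psi_{X^2}(A),\quad D=\psi_X(A).
\end{equation}
With $\lambda=\alpha^{2X}$ we have $T=\lambda+\lambda^{-1}$ and $S=\lambda^X+\lambda^{-X}$. Take $t=\lambda^{-1}$ and $u=\pm\sqrt{1-4t}$. Then $\vartheta=\sum d_it^i$ with integers $|d_i|\le4^{i+1}b$. Summing geometric series, we find that the integer
\[
 L_\pm=d_X+\sum_{i<X}d_i(\lambda^{X-i}+\lambda^{i-X})
\]
satisfies $|L_\pm-S\vartheta|\le50b4^X/\lambda<1/8$. Each $\lambda^j+\lambda^{-j}$ is $2$ modulo $T-2$, and $b^K\mid T-2$. Since $(1+t)/(1-t)=1+2t+2t^2+\cdots$, we obtain
\begin{equation}\label{eq:binom}
 L_\pm\equiv d_X+2\sum_{i<X}d_i=2^X\pm b\binom{2X}X\pmod{b^K}.
\end{equation}

(i) Let $O>0$. Then $bXCD\ne0$ and $T\ge14$. At the larger root $t$ the two values of $Q$ are complex conjugates. So $Q<0$ for the smaller root $t$ and one real $u$. This gives $b>2$, $a<b$, $|g|<b^{k_0}$ and $0<|D|<|C|$. By Lemmas~\ref{lem:code} and~\ref{lem:f1}, the first four conditions in \eqref{eq:exact} hold. Moreover $D=\psi_j(A)$ with $|j|<X^2$ and $j\equiv X\pmod{A-1}$, so $j=X$.

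Now $|b^Kl-S\vartheta|<1/2$ forces $b^Kl=L_\pm$. By \eqref{eq:binom}, $b$ is a power of two. Then $b^K\mid2^X$, whence $b^{K-1}\mid\binom{2X}X$ and $a\in\mathcal A$.

(ii) Let $b$ be a large power of four, choose $g$ by Lemma~\ref{lem:code}(ii), and put $X=X_0$. Choose $C>0$ and $r$ to satisfy \eqref{eq:exact}. By \eqref{eq:binom}, $l=L_+/b^K$ is an integer. At $t=\lambda^{-1}$ we have $Q<0$ for $u>0$. For $u<0$ we have $Q>0$, because the two values of $S\vartheta$ differ by more than $2$. At $t=\lambda$ the number $b^Kl-S\vartheta$ is not real, so its square is not positive and $Q\ne0$. Hence $O>0$.
\end{proof}

\section{Arithmetic data}\label{sec:data}

Throughout, $h$ denotes the logarithmic Weil height.

\subsection{The cyclic group}
Let $F=\Q(\sqrt2)$, with conjugation $\sigma$, and let $\delta=3-\sqrt2$, a prime of norm $7$. The curve
\[
 E:y^2=x^3-\delta^2x
\]
of \cite{OAI} has rank one over $F$. We recall the $2$-isogeny descent \cite[Chapter X]{Silv}. The descent image for $E$ lies in $\langle-1,\delta,1+\sqrt2\rangle$. The points $(0,0)$, $(\delta,0)$ and $(1+\sqrt2,2\sqrt2)$ show that it has order $8$. On $y^2=x^3+4\delta^2x$, a nonzero $x$ is totally positive. It has even order at every prime: an odd order would require cancellation between the two terms, which could occur only at $\delta$ and would make $-4$ a square modulo $7$. So $x$ is a square, and $2^{\operatorname{rank}+2}=8$.

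Fix $m_0\ge1$ such that $\Gamma=m_0E(F)=\Z P$ is infinite cyclic. We call $n$ the \emph{index} of $nP$.

Let $p\equiv17\pmod{56}$ be prime. Write $p=\alpha^2+\beta^2$ with $\alpha$ odd and positive, and put
\[
 d^\pm(p)=p+1\pm2\alpha=\Nm(\alpha+\beta i\pm1).
\]
Then $p$ splits in $F$ and $7$ is a nonsquare modulo $p$. So the two reductions of $E$ above $p$ are opposite twists of $y^2=x^3-x$, and their orders are $d^+(p)$ and $d^-(p)$.

\subsection{The height of a trace}
Von Buhren \cite[Theorem 1.1]{VB} proves the following. Let $A$ be an abelian variety over $\overline\Q$, let $V\subseteq A\times\mathbb P^1$ be a closed subvariety, and let $\Lambda\subset A(\overline\Q)$ be a subgroup of finite rank. If $q\in\Lambda\cap V_t$ lies on no positive-dimensional translate of an abelian subvariety contained in $V_t$, then $\widehat h(q)\ll1+h(t)$, uniformly in $t$.

\begin{lemma}\label{lem:trace}
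For $n_1,\ldots,n_8\in\Z$, put $Q_j=(2n_j+1)P$ and $R=\Tr_{F/\Q}\sum_{j=1}^8x(Q_j)^j$. Then $\max_jn_j^2\ll1+h(R)$.
\end{lemma}
\begin{proof}
Apply the theorem to the closure of the graph of $\sum_j(x_j^j+x_j'^{\,j})$ on $(E\times E^\sigma)^8$, at $q=(Q_j,Q_j^\sigma)_j$. Every nonzero abelian subvariety contains an elliptic curve. So it suffices to show that the function is nonconstant on each translate of an elliptic curve through $q$.

On such a translate, each summand with exponent $j$ is constant or has poles, all of order $2j$. Take the largest $j$ for which one of the two is nonconstant. If the sum were constant, these two would share a pole. This would give $\phi(Q_j)=kQ_j^\sigma$ for an isogeny $\phi:E\to E^\sigma$ and an integer $k\ne0$. But $E^\sigma$ is the twist of $E$ by $7$, and $\operatorname{End}E=\Z[i]$. An automorphism over $F(i)$ that negates $\sqrt7$ therefore negates $\phi$. Thus $2kQ_j^\sigma=O$, which is false.
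\end{proof}

\subsection{Comparison of indices}
The functions $z=-x/y$ and $\rho=1/x$ are regular on $\Gamma$ and vanish there only at $O$. Let $\p$ be a prime of $F$ above $p>7$. A point $Q$ reduces to $O$ exactly when $v_\p(\rho(Q))>0$. If $uP$ and $u'P\ne O$ both reduce to $O$, the formal logarithm \cite[Chapter IV]{Silv} gives
\begin{equation}\label{eq:formal}
 \frac{z(uP)}{z(u'P)}=\frac u{u'}\,\varepsilon\quad\text{with }\varepsilon\equiv1\pmod\p.
\end{equation}
A list of elements of $F$ \emph{vanishes at $\p$} if all its entries have positive valuation there.

\begin{lemma}\label{lem:compare}
Let $\gamma$ be an integer prime to $p$, let $n\in\Z$, and let $H,U\in\Gamma$. Put $H'=H-\gamma P$ and $U'=U-\gamma nP$, and assume $H,H'\ne O$. If
\begin{equation}\label{eq:list}
 \rho(H),\quad\rho(U),\quad\rho(H')^\sigma,\quad\rho(U')^\sigma,\quad
 \frac{z(U)}{z(H)}-\Big(\frac{z(U')}{z(H')}\Big)^\sigma
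\end{equation}
vanishes at $\p$, then $z(U)/z(H)\equiv n\pmod\p$.
\end{lemma}
\begin{proof}
Let $u_0,u$ be the indices of $H,U$, and put $t=z(U)/z(H)$. One of the fractions $u/u_0$ and $(u-\gamma n)/(u_0-\gamma)$ has denominator prime to $p$. By \eqref{eq:formal} at $\p$ and $\p^\sigma$, and by the last entry of the list, both are integral and congruent to $t$. Hence $\gamma t=u_0t-(u_0-\gamma)t\equiv\gamma n$.
\end{proof}

\subsection{The square-denominator test}
For $c\in\Q^\times$, Bhargava and Burungale \cite[Lemma 2.2]{BB} study the equation
\begin{equation}\label{eq:BB}
 y_3^2=(1-c)(y_1^4-c^2)(y_2^4-c^2).
\end{equation}
If it has a rational solution, then the denominator of $c$ is a square. Conversely, it has one if that denominator is a square, $0<c<1$, $v_2(c)\ge3$, and the squarefree part of $c$ is $7$ modulo $8$. For $c=0$ it is trivially soluble.

Given $J\in\Q^\times$ and finitely many lists $\mathcal L$ of elements of $F$, put
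\[
 g(D)=\frac J{J+(2+\sqrt2)D^2},\qquad
 \xi=\Nm_{F/\Q}\prod_{\mathcal L}\Big(1-\prod_{D\in\mathcal L}g(D)\Big),\qquad c=\frac{\xi^2}J.
\]
These functions are variants of Sun's; see \cite[Section 2]{PN}. The \emph{test for $J$ with these lists} is the rational solvability of \eqref{eq:BB}.

\begin{lemma}\label{lem:test}
{\rm(i)} If the test holds, $p>2$, and $v_p(J)$ is positive and odd, then some list vanishes at some $\p\mid p$.

{\rm(ii)} Let $J>0$, $-J\in\Q_2^{\times2}$ and $v_2(J)\le-3$. Suppose that whenever $v_p(J)$ is odd, there are $\p\mid p$ and a list whose entries all satisfy $v_\p(D)\ge v_p(J)>0$. Suppose also that $J>1$, or that some list is a single rational $D$ with $16D^4<J^3$. Then the test holds.
\end{lemma}
\begin{proof}
Let $\p$ divide $2$, or an odd $p$ with $v_p(J)$ odd. Then $J$ and $(2+\sqrt2)D^2$ have different orders at $\p$, by parity. So $g(D)$ is defined and is integral at $\p$.

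(i) Here $g(D)\equiv0\pmod\p$ unless $v_\p(D)>0$. If no list vanishes above $p$, then $\xi$ is a unit at $p$, and $v_p(c)$ is negative and odd.

(ii) If $v_p(J)$ is odd, the given list has $v_\p(1-g(D))\ge v_p(J)$ for every entry, so $v_p(c)>0$. All other valuations of $c$ are even. Also $v_2(c)\ge3$, and the squarefree part of $J$ is $7$ modulo $8$. At both real places, $0\le1-g(D)\le\min(1,4D^2/J)$. Hence $0\le c<1$, and the quoted lemma applies.
\end{proof}

\subsection{Odd contacts}
Let $d$ bound the total degrees of $f_1$ and $f_2$. Put $N=576d$ and
\[
 \Pi_1(t)=\prod_{i=1}^{N/2}(t+i),\qquad\Pi_2(t)=\prod_{i=N/2+1}^N(t+i),\qquad\Pi=\Pi_1\Pi_2.
\]
For a fixed $p_0>N+1$, let $M_e(t)$ be the product of the primes $p>p_0$ at which $\Pi_e(t)$ has positive odd valuation.

Let $G(t)=(t^2-1)(t^2-9)(t^2-25)$. By \cite[Proposition 3.1]{BB}, every $t\in\Q$ with $G(t)\ne0$ satisfies $h(t)\ll M^{24}$, where $M$ is the product of the primes $p>25$ at which $G(t)$ has positive odd valuation. Now $G(2t+7)=64(t+1)\cdots(t+6)$. Each $\Pi_e$ is a product of $48d$ translates of $(t+1)\cdots(t+6)$, and no two of them vanish together modulo a prime $p>p_0$. Therefore
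\begin{equation}\label{eq:height}
 (1+h(t))^{2d}\ll M_e(t)\qquad(e=1,2;\ t\in\Q,\ \Pi(t)\ne0).
\end{equation}

\section{Linear prime patterns with almost coprime orders}\label{sec:primes}

\begin{proposition}\label{prop:primes}
For each $k$ there is a positive integer $\gamma$ with the following property. Let $L_j=u+c_jv$ $(1\le j\le k)$ with distinct integers $c_j$. Let $\Omega\subset\mathbb R^2$ be a closed rectangle on which the $|L_j|$ are nonzero and distinct, and at least two $L_j$ are positive. Let $Q$ be divisible by $56$, by $(2k+4)!$ and by all $c_i-c_j$ with $i\ne j$. Fix a class of $(u,v)$ modulo $Q$ on which every $L_j$ is prime to $Q$ and is $17$ modulo $56$, and on which $\gcd(L_j+1,Q)=2$ for the positive forms.

Then, for large $Y$, some $(u,v)\in Y\Omega$ in this class makes all $|L_j|$ prime, in such a way that the following holds as $p,p'$ range over the positive values. Any two of the orders $d^\pm(p)$ have greatest common divisor dividing $\gamma$, and $p'\nmid d^\pm(p)$ for $p'\ne p$.
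\end{proposition}
\begin{proof}
Here $r$ denotes a prime. For $r\nmid Q$, the proportion of pairs $(u,v)$ modulo $r$ with all $L_j\ne0$ is $\lambda_r=(r-1)(r+1-k)/r^2$. The Green--Tao--Ziegler theorem \cite{GT,GT2,GTZ} gives the Hardy--Littlewood asymptotic for affine forms with pairwise nonproportional linear parts. In our case it says that the number of prime patterns is asymptotic to
\[
 \frac{\vol(\Omega)Y^2}{Q^2(\log Y)^k}\prod_{r\mid Q}\Big(1-\frac1r\Big)^{-k}\prod_{r\nmid Q}\lambda_r\Big(1-\frac1r\Big)^{-k}.
\]
Put $Z=Y^{1/100}$. By Mertens' theorem, for large $Y$ this number is
\[
 \gg_k\mathcal N:=\vol(\Omega)Y^2Q^{-2}\prod_{r<Z,\ r\nmid Q}\lambda_r.
\]

We now count the patterns in which a prime power $q>4$ divides two orders. Fix two positive forms $L_i,L_j$, and write their values as $\Nm\pi,\Nm\pi'$ with Gaussian integers $\pi=\alpha+\beta\sqrt{-1}$ and $\pi'$. This pair determines the pattern. After changing signs, there are two cases:
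\begin{itemize}
\item[(a)] $q$ divides $\Nm(\pi+1)$ and $\Nm(\pi'+1)$;
\item[(b)] $q$ divides $\Nm(\pi+1)$ and $\Nm(\pi-1)$, hence also $4\alpha$, $2(L_i+1)$ and $4(\beta^2+1)$.
\end{itemize}

\emph{Large $q$.} By the divisor bound, case (a) with $q\ge Z$ contributes at most $\sum_{q\ge Z}Y^{2+o(1)}q^{-2}\le Y^{2+o(1)}/Z$. In case (b), each $\beta$ allows $Y^{o(1)}$ values of $q$. Each $q\ge Z$ allows $O(\sqrt Y/Z)$ values $\alpha\ne0$, and each $\pi$ allows $O(Y)$ patterns. This gives the same bound. If $L_j\mid\Nm(\pi\pm1)$, the quotient is bounded, so there are only $O(Y)$ such patterns. All these counts are $o(\mathcal N)$.

\emph{Small $q$.} Let $q<Z$ be a power of $r_0$. The pairs $(\pi,\pi')$ lie in a region of $\mathbb R^4$ whose volume is an absolute constant times $|c_i-c_j|\vol(\Omega)Y^2$. Their norms lie in a coset of a lattice of index $|c_i-c_j|Q^2$. Put $\chi(r)=(\frac{-1}r)$. For odd $r$, each unit modulo $r^e$ is the norm of exactly $r^e(1-\chi(r)/r)$ residues. Modulo $2^e$ with $e\ge2$, each unit congruent to $1$ modulo $4$ is the norm of $2^{e+1}$ residues. Impose the coset condition, and require all forms to be prime to every $r<Z$. The volume times the density of these conditions is then
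\[
 \ll\mathcal N\prod_{2<r<Z}(1-\chi(r)/r)^2\ll\mathcal N,
\]
with absolute constants.

Once the norm of $\pi$ is given modulo $q$, the condition $q\mid\Nm(\pi+1)$ fixes $2\alpha$. For each such $\alpha$ it leaves at most two values of $\beta$ if $q$ is prime, and $O(\sqrt q)$ in general. Its conditional density is thus $O(q^{-1})$ or $O(q^{-1/2})$, respectively. The condition $q\mid2(L_i+1)$ is impossible if $r_0\mid Q$, and has conditional density $O(q^{-1})$ otherwise. So either case multiplies the density by $O(\varepsilon_q)$, where $\varepsilon_q=q^{-2}$ for primes and $\varepsilon_q=q^{-1}$ for higher powers.

Keep the conditions at the primes dividing $Qq$ as congruences, and sift by the other primes $r<Z$. The proportion removed at $r$ is at most $(k+2)/r\le1/2$. Counting lattice points in residue classes gives the remainder $O(Y^{3/2}(qt)^4)$ for a squarefree sieve modulus $t<Z^2$. Selberg's upper bound \cite[Theorem 4.1]{HR} now bounds the number of patterns by $O_k(\varepsilon_q\mathcal N)$ plus remainders. Summed over all $q<Z$, the remainders are $O(Y^{1.7})=o(\mathcal N)$.

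Since $\sum_q\varepsilon_q$ converges, there is $q_0\ge4$, depending only on $k$, such that all $q>q_0$ together exclude fewer than half of the patterns. Take $\gamma=q_0!$.
\end{proof}

\section{The certificate}\label{sec:certificate}

Take $\gamma$ from Proposition~\ref{prop:primes} with $k=2N+4$. Fix a prime
\[
 \ell\equiv-1\pmod{8(N+1)!},
\]
so that every prime $p\le N+1$ splits in $\Q(\sqrt{-\ell})$. In \eqref{eq:height} take $p_0=\max(\gamma,\ell)$. An integer $c_0\ge1$ will be chosen in Section~\ref{sec:sound}. None of these constants depends on $a$.

A certificate for $a$ involves three rationals $w,s,\omega$ and fourteen points of $\Gamma$: an anchor $H$, five local points $U_1,\ldots,U_5$, and eight root points. The indices of the root points are named $X,C,x,y,m,g,r,l$, and we put
\[
 \mathbf n_1=(X,C,x,y,m),\qquad\mathbf n_2=(X,C,g,r,l).
\]
Indices occur below only through their points. Let $R$ be the trace of Lemma~\ref{lem:trace} for the eight root points, and define
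\begin{gather*}
 \zeta=\frac1\ell+\frac1{4+R^2},\qquad\tau=\frac w{w+\zeta},\qquad s_0=s,\qquad s_1=s+\tau,\qquad\kappa=\ell\Big(w+\frac18\Big),\\
 J_\nu=s_\nu(1-s_\nu)\Pi(s_\nu)\quad(\nu=0,1),\qquad J_2=\ell\,\Pi(\kappa),\qquad
 \mathbf t=\Big(\frac{z(U_j)}{z(H)}\Big)_{j=1}^5.
\end{gather*}
Note that $0<\zeta<1$. We require $w(w+\zeta)J_0J_1J_2\ne0$ and
\begin{equation}\label{eq:guards}
 H,\ H-\gamma P,\ XP,\ CP,\ mP\ne O,\qquad xP\ne jP\quad\text{for }|j|\le c_0(a+1).
\end{equation}

For $e=1,2$, let $\mathcal C_e$ consist of the five lists \eqref{eq:list} with $(U,n)=(U_j,n_{e,j})$, followed by one more entry. That entry is $f_1(\mathbf t)$ for $e=1$ and $f_2(a,\mathbf t,w)$ for $e=2$.

We impose three tests. For $\nu=0,1$, the test for $J_\nu$ has the four lists
\begin{equation}\label{eq:lists01}
 \big(\Pi_1(s_\nu),\mathcal C_1\big),\quad\big(\Pi_2(s_\nu),\mathcal C_2\big),\quad
 \big(s_\nu(1-s_\nu),\ \omega^2+\ell\big),\quad\big(1-J_\nu\omega^2\big).
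\end{equation}
The test for $J_2$ has the two lists
\begin{equation}\label{eq:lists2}
 \Big(\Pi(\kappa),\ \rho(xP),\ \rho(mP),\ \frac{z(xP)}{z(mP)}\Big),\qquad\big(\ell,\ 2s_0-1,\ 2s_1-1\big).
\end{equation}

The first two lists in \eqref{eq:lists01} check the source equations modulo many primes, and the first list in \eqref{eq:lists2} bounds the height of $w$. The lists containing $\ell$ determine the sign of $w$. The list $(1-J_\nu\omega^2)$ never vanishes at a prime where $J_\nu$ has odd valuation; it serves only to meet the real condition in Lemma~\ref{lem:test}(ii).

\section{The height bound and the sign of the witness}\label{sec:sound}

\begin{proposition}\label{prop:sound}
If $c_0$ is large enough, then every $a$ with a certificate belongs to $\mathcal A$.
\end{proposition}
\begin{proof}
Let $B\ge1$ be the largest absolute value of the eight indices. The implied constants below are independent of $a$ and $c_0$.

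Let $p\mid M_1(\kappa)$. Then $v_p(J_2)$ is positive and odd, and $\ell$ is a unit at $p$. By Lemma~\ref{lem:test}, the first list in \eqref{eq:lists2} vanishes above $p$, and \eqref{eq:formal} gives $p\mid x$. As $x\ne0$, \eqref{eq:height} yields
\begin{equation}\label{eq:hw}
 h(w)\ll|x|^{1/2}.
\end{equation}
Since $\zeta=w(1-\tau)/\tau$ and $\tau=s_1-s_0$, Lemma~\ref{lem:trace} gives $B^2\ll1+h(w)+h(s_0)+h(s_1)$. By \eqref{eq:hw}, we have $B^2\ll1+h(s_\nu)$ for one $\nu$. For this $\nu$,
\begin{equation}\label{eq:BM}
 B^{4d}\ll M_e(s_\nu)\qquad(e=1,2).
\end{equation}

\emph{The source equations.} Let $p\mid M_e(s_\nu)$. Then $v_p(J_\nu)$ is positive and odd, and only the $e$th list in \eqref{eq:lists01} can vanish above $p$. By Lemmas~\ref{lem:test} and~\ref{lem:compare}, $\mathbf t\equiv\mathbf n_e$ at a prime where that list vanishes. For $e=2$, the number $w$ is integral there because $f_2$ is monic in $w$. Hence $M_1(s_\nu)$ divides $f_1(\mathbf n_1)$, and $M_2(s_\nu)$ divides the numerator of $f_2(a,\mathbf n_2,w)$.

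If $f_1(\mathbf n_1)\ne0$, then \eqref{eq:BM} gives $B^{4d}\ll B^d$. Suppose instead that $f_1(\mathbf n_1)=0$ but $f_2(a,\mathbf n_2,w)\ne0$. Lemma~\ref{lem:f1} and \eqref{eq:hw} give $h(w)\ll\sqrt{\log2B}$, so $\exp h(w)\ll B$. Then \eqref{eq:BM} gives $B^{4d}\ll(a+1)^dB^{2d}$.

In either case $B\ll a+1$, which contradicts \eqref{eq:guards} once $c_0$ is large. Thus both source equations hold, and $w$ is a nonzero integer.

\emph{The sign.} Now $\kappa\equiv0\pmod\ell$, so $\Pi(\kappa)$ is a unit at $\ell$ and $v_\ell(J_2)=1$. Hence the second list in \eqref{eq:lists2} vanishes above $\ell$, and $s_0\equiv s_1\equiv1/2\pmod\ell$.

Let $\nu\in\{0,1\}$ and $q=s_\nu(1-s_\nu)$. We claim that the Hilbert symbol $(q,-\ell)_p$ is $1$ for every prime $p$. At $\ell$, the number $q$ is a square. At $p\le N+1$, the number $-\ell$ is a square. At any other $p$ we may assume that $v_p(q)$ is odd. It is then positive, and $\Pi(s_\nu)$ is a unit at $p$. So the third list in \eqref{eq:lists01} vanishes, and $-\ell$ is a square modulo $p$. This proves the claim.

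By Hilbert reciprocity, $q>0$. Thus $s_0,s_1\in(0,1)$, and so $\tau<1$. But $w\le-1$ would give $\tau>1$. Hence $w>0$, and $a\in\mathcal A$ by Lemma~\ref{lem:f2}.
\end{proof}

\section{Completeness with five shared local points}\label{sec:complete}

\begin{proposition}\label{prop:complete}
Every $a\in\mathcal A$ has a certificate.
\end{proposition}
\begin{proof}
\emph{The root points.} Choose $\mathbf n_2$ and $w>0$ by Lemma~\ref{lem:f2}(ii). This fixes $J_2>1$. Since $v_2(\kappa)=-3$ and $N$ is even, $\Pi(\kappa)$ is a $2$-adic square. So $-J_2\in\Q_2^{\times2}$ and $v_2(J_2)\le-3$. Also $v_\ell(J_2)=1$, and all odd valuations of $J_2$ are positive.

Choose $x,y,m$ by Lemma~\ref{lem:f1}(ii), with $x_1$ divisible by a large factorial. At each finite place, $xP$ and $mP$ tend to $O$ and $x/m$ tends to $0$ as the factorial grows. By the formal logarithm, $z(xP)/z(mP)$ tends to $0$ as well. We may therefore assume that the first list in \eqref{eq:lists2} meets the requirement of Lemma~\ref{lem:test}(ii) at every $p\ne\ell$ with $v_p(J_2)$ odd. We may also assume $m\ne0$ and $x>c_0(a+1)$.

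\emph{The parameter $s$.} Now $\tau\in(0,1)$ is fixed. Write $\tau=\tau_1/\tau_2$ in lowest terms, with $\tau_2>0$. Since $\ell\equiv3\pmod4$, we have $v_\ell(\zeta)=-1$, and hence $\ell\mid\tau_1$.

By the intermediate value theorem, $J_0=J_1>0$ at some real $s_*\in(0,1-\tau)$. Put $\omega_*=J_0(s_*)^{-1/2}$. On a neighborhood of $(s_*,\omega_*)$ we have
\begin{equation}\label{eq:real}
 0<s_\nu<1\quad\text{and}\quad16(1-J_\nu\omega^2)^4<J_\nu^3\qquad(\nu=0,1).
\end{equation}

Put $s=u/(\tau_2v)$, and consider the $2N+4$ distinct forms
\[
 L_{\nu,i}=\tau_2v(s_\nu+i)=u+(i\tau_2+\nu\tau_1)v\qquad(\nu=0,1;\ -1\le i\le N).
\]
Choose a small rectangle $\Omega$ near $(\tau_2s_*,1)$ on which their absolute values are distinct. The positive forms are those with $i\ge0$. Choose $Q$ as in Proposition~\ref{prop:primes}, and divisible by $\ell$. Fix a class modulo $Q$ such that:
\begin{itemize}
\item $u\equiv17\pmod{56}$, and $u\equiv1$ modulo every other prime factor of $Q$;
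\item $v$ is divisible by the part of $Q$ prime to $\ell$, and $\tau_2v\equiv2\pmod\ell$.
\end{itemize}
Then $L_{\nu,i}\equiv1+2i\pmod\ell$, and $L_{\nu,i}\equiv u$ modulo the rest of $Q$. So the proposition applies; take $(u,v)$ from it.

We have $s_0\equiv s_1\equiv1/2\pmod\ell$, so the test for $J_2$ holds by Lemma~\ref{lem:test}(ii). For $\nu=0,1$,
\[
 J_\nu=-(\tau_2v)^{-N-2}\prod_{i=-1}^NL_{\nu,i}.
\]
Thus $-J_\nu\in\Q_2^{\times2}$ and $v_2(J_\nu)\le-3$. None of the distinct primes $|L_{\nu,i}|$ divides the common difference $\tau_2v$. So $J_\nu$ has valuation one at these primes and even valuation elsewhere. It remains to make a list vanish above each of them.

\emph{The parameter $\omega$.} The four primes $|L_{\nu,i}|$ with $i=-1,0$ are $1$ modulo $\ell$, so $-\ell$ is a square modulo each. By weak approximation, choose $\omega\in\Q$ satisfying \eqref{eq:real}, with $\omega^2+\ell\equiv0$ modulo all four. The third list in \eqref{eq:lists01} vanishes there.

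\emph{The anchor and the local points.} Let $p$ range over the primes $L_{\nu,i}$ with $i\ge1$. Put $e(p)=1$ if $i\le N/2$, and $e(p)=2$ otherwise. Let $\p\mid p$ be the prime at which the reduction of $E$ has order $d^+(p)$. The pairwise greatest common divisors of the orders divide $\gamma$, so there is an integer $u_0\ne0,\gamma$ with
\[
 u_0\equiv0\pmod{d^+(p)},\qquad u_0\equiv\gamma\pmod{d^-(p)}\qquad\text{for all }p.
\]
Put $H=u_0P$. Then $H$ reduces to $O$ at $\p$, and $H-\gamma P$ reduces to $O$ at $\p^\sigma$.

Write $n_j=n_{e(p),j}$. If $U_j=n_jH$ for all $j$, then $\mathcal C_{e(p)}$ vanishes at $\p$, by \eqref{eq:formal} and the source equation. By continuity, it suffices that $U_j$ be close to $n_jH$ at both primes above $p$. Take $U_j=u_jP$, where for every $p$
\[
 u_j\equiv u_0\,n_{e(p),j}\quad\text{modulo each of }d^+(p),\ d^-(p),\ p^M,
\]
and $M$ is large. A common divisor of two moduli belonging to different primes $p$ divides both $\gamma$ and one of the orders, and hence divides $u_0$. So these congruences are compatible. They give the required closeness, and Lemma~\ref{lem:test}(ii) shows that the tests for $J_0$ and $J_1$ hold.
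\end{proof}

\section{Variable count and proof of Theorem~\ref{thm:main}}

The next lemma absorbs all finite choices and inequations in one variable; compare \cite{DDF,Sun38}.

\begin{lemma}\label{lem:compile}
From a quasi-projective variety $V/\Q$ of dimension at most $n$, one can compute an integer polynomial in $n+1$ variables that has a rational zero if and only if $V(\Q)\ne\varnothing$.
\end{lemma}
\begin{proof}
By the primitive element theorem, each reduced irreducible component is birational to a hypersurface $\sum_{j\ge0}p_j(\mathbf x)y^j=0$ with $p_0\ne0$, where $\mathbf x$ is a transcendence basis. After multiplying the equation by a nonzero polynomial in $\mathbf x$, we may assume that its part with $p_0\ne0$ is isomorphic to an open subset of the component. Substitute $y=p_0^2y'$ and divide by $p_0$, to obtain
\[
 1+\sum_{j\ge1}p_jp_0^{2j-1}y'^{\,j}.
\]
This polynomial equals $1$ where $p_0=0$. So its rational zeros correspond to the rational points of the open subset. Treat the complement by induction on the dimension, and multiply the resulting polynomials, reusing the variables. All these steps are effective by elimination theory.
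\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write each of the fourteen points as $m_0$ times a point of $E(F)$, that is, of a rational point of the abelian surface $\operatorname{Res}_{F/\Q}E$. The certificates for $a$, together with solutions of their three equations \eqref{eq:BB}, are then given by the rational points of a quasi-projective variety $V_a$. Its dimension is counted as follows; each $y_3$ is a finite choice.
\begin{center}
\begin{tabular}{lr}\hline
Eight root points&16\\
Five local points and the anchor&12\\
The parameters $w,s,\omega$&3\\
The variables $y_1,y_2$ of three tests&6\\\hline
Total&37\\\hline
\end{tabular}
\end{center}
The variety $V_a$ is computable from $a$ and the fixed finite data $f_1,f_2,m_0,P,\gamma,\ell,c_0$. These data are built into the reduction, so we need no effective value of $c_0$. By Propositions~\ref{prop:sound} and~\ref{prop:complete}, $V_a(\Q)\ne\varnothing$ if and only if $a\in\mathcal A$. Lemma~\ref{lem:compile} converts $V_a$ into one equation in $38$ unknowns. An algorithm for $\HTP_{38}(\Q)$ would therefore decide the nonrecursive set $\mathcal A$.
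\end{proof}

\end{document}
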